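\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\kf}{\mathbb{K}}
\newcommand{\He}{\mathcal{H}}
\newcommand{\bb}{\vec{\beta}}
\newcommand{\Pol}{\mathrm{Pol}}
\DeclareMathOperator{\End}{End}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A short construction of 2-categorical affine symmetries in type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Qunell's theorem that the right-multiplication 2-representation of $U_q^+(\mathfrak{sl}_{n+1})$ extends to $U_q^+(\hat{\mathfrak{sl}}_{n+1})$. All of the crossings $E_0E_i\to E_iE_0$ come from a single projection that exchanges restriction with induction. The KLR relations between $E_0$ and the other generators follow from the naturality and surjectivity of this projection. The proof treats every $n\geq 1$ at once, works over any field, and needs only the basis theorem and the polynomial representation of KLR algebras.
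\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

We give a new proof that $U_q^+(\hat{\mathfrak{sl}}_{n+1})$ has a 2-representation on projective modules over the KLR algebras of type $A_n$. In this action, the finite-type generators $E_i$ act by induction and the affine generator $E_0$ acts by a quotient of an $n$-fold restriction. This is the main result of Qunell \cite[Theorem 3.38]{Q1}. We prove it for the same category, functors and natural transformations; see Theorem \ref{thm:main} and Remark \ref{rem:compare}. Our argument also covers the case $n=1$, which has a separate proof in \cite[Theorem 4.1]{Q1} and is credited there to Rouquier.

\subsection{Affine 2-representations}
Jimbo's evaluation homomorphism \cite{Jim} sends $E_0$ to a nested $q$-commutator of the $F_i$, up to a Cartan factor. Qunell replaces the $F_i$ by the adjoints of right multiplication on $U_q^+(\mathfrak{sl}_{n+1})$ and lifts the resulting action to the algebras of Khovanov--Lauda \cite{KL} and Rouquier \cite{Rou}. At the level of algebras, a closely related action was found by Jang, Kwon and Park \cite{JKP}. The $q$-boson algebra through which the action factors was later categorified in \cite{Q2}.

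The proof in \cite{Q1} is the only earlier one that we know. It is built around the crossings $T_{i0}:E_iE_0\to E_0E_i$. These are given by formulas, shown to be well defined and injective, and then checked against a list of relations. Injectivity rests on a basis theorem for quotient bimodules \cite[Theorem 3.17]{Q1}, which is proved using joins in the weak Bruhat order. The other steps require an analysis of the error terms of braid moves \cite[\S3.4]{Q1} and the theory of standard modules from \cite{BKM}. None of these tools is needed below.

\subsection{Techniques}
We start from the opposite crossings $T_{0i}:E_0E_i\to E_iE_0$. Write $E$ for induction and $R$ for restriction by one strand. A decomposition of Kang and Kashiwara \cite{KK} gives a surjection $\pi:RE\to ER$, and $T_{0i}$ is obtained by applying $\pi$ repeatedly. The kernel of $T_{0i}$ is visibly killed by the polynomial $Q_{0i}$. We can therefore \emph{define} $T_{i0}$ by the relation $T_{i0}T_{0i}=Q_{0i}$. The mixed braid relations in which every $E_0$ starts on the left only express the naturality of $\pi$. One formal identity transports them to the other orders, because a surjection can be cancelled. Surjections survive tensor products, so we never need a basis for the bimodule defining $E_0$.

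Several ingredients have precedents. The iterates of $\pi$ are the projections onto the top layer of the Mackey filtration \cite[Proposition 2.18]{KL}. The idea of deducing some KLR relations from others by cancellation is in \cite[Lemma 3.39]{Q1}, where monomorphisms are cancelled. Our Lemma \ref{lem:transport} is an overlap computation of the kind used in rewriting approaches to KLR algebras \cite{Dup}. The nil Hecke relations on powers of $E_0$ are, up to normalization, a special case of \cite[\S3]{BKM}; see also \cite{KP}. We prove them directly with the polynomial representation, which also determines the signs.

\subsection{Organization}
Section \ref{sec:background} fixes conventions and states the standard results that we quote. Section \ref{sec:main} constructs the functor and natural transformations, and then proves the relations.

\section{Background}\label{sec:background}

\subsection{KLR algebras}
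Fix a field $\kf$ and an integer $n\geq 1$. Let $I=\{1,\dots,n\}$ and $\hat I=I\cup\{0\}$, and let $(C_{ab})_{a,b\in\hat I}$ be the Cartan matrix of $\hat{\mathfrak{sl}}_{n+1}$. As in \cite{Q1}, each edge of the Dynkin diagram points to its larger endpoint. The associated polynomials are
\[Q_{aa}=0,\qquad Q_{ab}(u,v)=Q_{ba}(v,u)=(v-u)^{-C_{ab}}\quad\text{for } a<b.\]
For a polynomial $f$ in variables $x_1,x_2,\dots$, we write $s_kf$ for the result of exchanging $x_k$ and $x_{k+1}$, and $\partial_kf=(f-s_kf)/(x_k-x_{k+1})$. We use the same notation for other lists of variables.

\begin{defn}
The \emph{KLR algebra} $H_m$ of type $A_n$ on $m$ strands is generated by orthogonal idempotents $1_v$ for $v\in I^m$, with sum $1$, and by elements $x_1,\dots,x_m,\tau_1,\dots,\tau_{m-1}$. The $x_k$ commute with each other and with the $1_v$. The other relations are
\begin{gather*}
\tau_k1_v=1_{s_kv}\tau_k,\qquad \tau_k\tau_l=\tau_l\tau_k\ \text{ if }|k-l|>1,\qquad \tau_k^21_v=Q_{v_kv_{k+1}}(x_k,x_{k+1})1_v,\\
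(\tau_kf-(s_kf)\tau_k)1_v=-\delta_{v_kv_{k+1}}(\partial_kf)1_v\quad\text{for }f\in\kf[x_1,\dots,x_m],\\
(\tau_{k+1}\tau_k\tau_{k+1}-\tau_k\tau_{k+1}\tau_k)1_v=\delta_{v_kv_{k+2}}\frac{Q_{v_kv_{k+1}}(x_k,x_{k+1})-Q_{v_kv_{k+1}}(x_{k+2},x_{k+1})}{x_k-x_{k+2}}1_v.
\end{gather*}
The grading is given by $\deg 1_v=0$, $\deg x_k=2$ and $\deg\tau_k1_v=-C_{v_kv_{k+1}}$.
\end{defn}

Thus $H_m$ is the direct sum of the usual algebras $H_\alpha$ over all $\alpha\in\mathbb{N}[I]$ of height $m$. It has an anti-involution fixing the generators. For $r\leq m$, we regard $H_r$ as the subalgebra of $H_m$ on the first $r$ strands, and we write $H'_r$ for its copy on the last $r$ strands. For $g\in H_1$, we write $g_{(j)}$ for $g$ placed on strand $j$. The sum of the $1_v$ over the words $v$ ending in $i$ is denoted $1_{*i}$.

We quote three standard results. The first is the basis theorem.

\begin{thm}[\cite{KL} Theorem 2.5 and Proposition 2.16, \cite{Rou} Theorem 3.7]\label{thm:pbw}
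Choose any reduced expression for each $w\in S_m$, and let $\tau_w$ be the corresponding product of the $\tau_k$. If $m=m_1+\dots+m_p$, then $H_m$ is a free left $H_{m_1}\otimes\dots\otimes H_{m_p}$-module. A basis is given by the $\tau_w$ for which $w$ is a \emph{shuffle}, meaning that $w$ has minimal length in $(S_{m_1}\times\dots\times S_{m_p})w$.
\end{thm}

The second is the consequence of this theorem that corresponds to $S_{m+1}=S_ms_mS_m\sqcup S_m$.

\begin{prop}[\cite{KK} Proposition 3.3]\label{prop:kk}
We have $H_{m+1}=H_m\tau_mH_m\oplus H_1'H_m$, and $H_1'H_m\simeq H_m\otimes H_1$. The map $h\otimes h'\mapsto h\tau_mh'$ is a bimodule isomorphism from $H_m\otimes_{H_{m-1}}H_m$ to the first summand. (For $m=0$, this summand is zero.)
\end{prop}

Induction on $m$ then gives an isomorphism of right $H_m$-modules
\begin{equation}\label{eq:cosets}
\bigoplus_{j=1}^{m+1}H_1\otimes_\kf H_m\xrightarrow{\ \sim\ }H_{m+1},\qquad (g\otimes h)_j\mapsto g_{(j)}\tau_j\tau_{j+1}\cdots\tau_mh.
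\end{equation}

The third is the polynomial representation.

\begin{prop}[\cite{Rou} Proposition 3.12; compare \cite{KL} Proposition 2.3]\label{prop:pol}
The space $\Pol_m=\bigoplus_{v\in I^m}\kf[x_1,\dots,x_m]1_v$ is a left $H_m$-module, where the $x_k$ and $1_v$ act by multiplication and
\[\tau_k(f1_v)=\begin{cases}
-(\partial_kf)1_v&\text{if }v_{k+1}=v_k,\\
(x_k-x_{k+1})(s_kf)1_{s_kv}&\text{if }v_{k+1}=v_k+1,\\
(s_kf)1_{s_kv}&\text{otherwise.}
\end{cases}\]
\end{prop}

\subsection{2-representations}
Let $\He_\alpha$ be the category of graded projective $H_\alpha$-modules that are bounded below and finite-dimensional in each degree, and let $\He=\bigoplus_\alpha\He_\alpha$. Every functor below is given by tensoring with a bimodule, and every natural transformation by a bimodule map. We identify them with these bimodules and maps. In particular, a surjective natural transformation stays surjective after composing with a functor on either side.

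\begin{defn}\label{def:2rep}
A \emph{2-representation} of $U_q^+(\hat{\mathfrak{sl}}_{n+1})$ on $\He$ consists of graded additive endofunctors $E_a$ together with natural transformations $X_a:E_a\to E_a$ of degree $2$ and $T_{ab}:E_aE_b\to E_bE_a$ of degree $-C_{ab}$, for $a,b\in\hat I$, that satisfy the \emph{KLR relations} below. On a product of these functors, let $y_k$ denote $X$ applied to the $k$th factor from the left, and let $t_k$ denote $T$ applied to factors $k$ and $k+1$. The relations are
\begin{align}
t_1y_1-y_2t_1=y_1t_1-t_1y_2&=\delta_{ab}&&\text{on }E_aE_b,\label{K1}\\
t_1^2&=Q_{ab}(y_1,y_2)&&\text{on }E_aE_b,\label{K2}\\
t_1t_2t_1-t_2t_1t_2&=\delta_{ac}\overline{Q}_{ab}&&\text{on }E_aE_bE_c,\label{K3}
\end{align}
where $\overline{Q}_{ab}=\bigl(Q_{ab}(y_1,y_2)-Q_{ab}(y_3,y_2)\bigr)/(y_1-y_3)$. Using $I$ in place of $\hat I$ defines a 2-representation of $U_q^+(\mathfrak{sl}_{n+1})$.
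\end{defn}

Idempotents split in $\He$, so such data determine a monoidal functor out of the categorified half quantum group, as in \cite[\S2.5]{Q1}.

\begin{ex}\label{ex:right}
Let $E=H_{m+1}\otimes_{H_m}-$ be induction. On $H_m$-modules, $E^l$ is the bimodule $H_{m+l}$, and $H_l$ acts on it by right multiplication through $H'_l$. The idempotents of $H_1$ split $E$ into the summands $E_i=H_{m+1}1_{*i}$ for $i\in I$. The action of $x_1\in H_1$ gives the $X_i$, and the action of $\tau_1\in H_2$ gives the $T_{ij}$. The $E_i$ preserve $\He$ by \eqref{eq:cosets}, and \eqref{K1}--\eqref{K3} are defining relations of $H_2$ and $H_3$. This is the \emph{right-multiplication} 2-representation of $U_q^+(\mathfrak{sl}_{n+1})$.
\end{ex}

Similarly, let $R$ be restriction from $H_m$ to $H_{m-1}$, with $R=0$ on $H_0$-modules. Then $H_r$ acts on $R^r$ by left multiplication through $H'_r$.

\section{The affine action}\label{sec:main}

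\subsection{Defining the affine functor}
We first construct $E_0$ and $X_0$. Let $\beta=\alpha_1+\dots+\alpha_n$, and let $\bb$ be the word $(n,n-1,\dots,1)$. Make $\Delta=\kf[z]$ a graded right $H_n$-module by letting $1_{\bb}$ act as the identity, each $x_k$ as $z$, and the other generators as zero. The relations hold because $\bb$ has no repeated letter and $1_{\bb}\tau_k^2=1_{\bb}(x_k-x_{k+1})$. We have
\begin{equation}\label{eq:pres}
\Delta\simeq 1_{\bb}H_n\Big/\sum_{k<n}1_{\bb}\tau_kH_n.
\end{equation}
Indeed, the right side surjects onto $\Delta$. It is spanned by polynomials, and hence by the powers of $x_1$, by the formula for $1_{\bb}\tau_k^2$.

\begin{defn}
Let $E_0=\Delta\otimes_{H_n}R^n$, and let $X_0:E_0\to E_0$ be multiplication by $z$. On $H_m$-modules, $E_0$ is the $(H_{m-n},H_m)$-bimodule $M_m=\Delta\otimes_{H'_n}H_m$, which we take to be zero if $m<n$. We write $[h]=1\otimes h\in M_m$.
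\end{defn}

\begin{lem}\label{lem:preserve}
The functor $E_0$ sends $\He_\alpha$ to $\He_{\alpha-\beta}$.
\end{lem}
\begin{proof}
By Theorem \ref{thm:pbw}, $H_m$ is free over $H_{m-n}\otimes H_n$, so $M_m$ is free over $H_{m-n}$. Thus $E_0$ preserves projectivity. The two finiteness conditions are preserved because $E_0P$ is a quotient of $P$ as a graded vector space.
\end{proof}

\subsection{Powers of the affine functor}
We construct $T_{00}$ and prove the relations that involve only the vertex $0$. For $p\geq 1$, divide $pn$ strands into $p$ consecutive \emph{blocks} of size $n$, and let $e=1_{\bb\cdots\bb}\in H_{pn}$. By \eqref{eq:pres},
\begin{equation}\label{eq:presp}
\Delta_p:=\Delta^{\otimes p}\otimes_{H_n^{\otimes p}}H_{pn}\simeq eH_{pn}\Big/\sum_{n\nmid k}e\tau_kH_{pn}.
\end{equation}
Let $\xi\in\Delta_p$ be the class of $e$. We have $E_0^p=\Delta_p\otimes_{H_{pn}}R^{pn}$, so endomorphisms of $\Delta_p$ act on $E_0^p$. For example, $y_j$ is the endomorphism sending $\xi$ to $\xi x_k$, for any $k$ in block $j$.

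Let $\omega_j\in H_{pn}$ be the crossing of block $j$ with block $j+1$. Explicitly,
\[\omega_1=\gamma_1\gamma_2\cdots\gamma_n,\qquad \gamma_k=\tau_{n+k-1}\cdots\tau_{k+1}\tau_k,\]
and $\omega_j$ is obtained by adding $(j-1)n$ to every index of $\tau$. The degree of $e\omega_j$ is $-\sum_{a,b\in I}C_{ab}=-2$.

\begin{prop}[compare \cite{BKM} \S3]\label{prop:nilhecke}
For $1\leq j<p$, there is an endomorphism $t_j$ of $\Delta_p$ with $t_j(\xi)=-\xi\omega_j$. The $t_j$ and $y_j$ satisfy \eqref{K1}--\eqref{K3} for $a=b=c=0$.
\end{prop}
\begin{proof}
We first find a spanning set of $\End(\Delta_p)$. Call a word of length $pn$ \emph{balanced} if each block contains each letter of $I$ once. By Theorem \ref{thm:pbw}, $\Delta_p$ is spanned by the elements $\xi f\tau_w$, where $f$ is a polynomial and $w$ is a shuffle. Such an element lies in $\Delta_p1_v$, where $v$ is obtained by interleaving $p$ copies of $\bb$ according to $w$.

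Suppose that $v$ is balanced. Its first block is made of initial segments of these copies. Each nonempty initial segment contains the letter $n$, so the block is one whole copy. Removing this block and repeating shows that $w$ simply permutes the blocks. It follows that $\Delta_p1_v=0$ for every balanced $v\neq\bb\cdots\bb$. It also follows that $\Delta_pe$ is spanned by the elements $\xi f\omega_{j_1}\cdots\omega_{j_l}$, where we take one reduced expression $s_{j_1}\cdots s_{j_l}$ for each element of $S_p$.

If $n\nmid k$, then $s_k(\bb\cdots\bb)$ is balanced and different from $\bb\cdots\bb$, so $\xi\omega_j\tau_k=0$. Hence $t_j$ exists by \eqref{eq:presp}. An endomorphism is determined by its value on $\xi$, and this value lies in $\Delta_pe$. So $\End(\Delta_p)$ is spanned by the elements
\begin{equation}\label{eq:span}
y_1^{d_1}\cdots y_p^{d_p}\,t_{j_1}\cdots t_{j_l}.
\end{equation}

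Next, let $\End(\Delta_p)$ act on $V=\Delta_p\otimes_{H_{pn}}\Pol_{pn}$. For $n\nmid k$ we have $e\tau_k\Pol_{pn}=(x_k-x_{k+1})e\Pol_{pn}$. By \eqref{eq:presp}, $V=\kf[z_1,\dots,z_p]$, where $z_j$ is the common image of the variables in block $j$. The endomorphism $y_j$ acts as $z_j$. We claim that $t_j$ acts as $\partial_j$.

We take $j=1$ to simplify notation. Lift an element of $V$ to $fe$, where $f$ involves only the variables of the strands labelled $n$, and apply $\gamma_n,\dots,\gamma_1$ in turn. The factor $\gamma_k$ moves the strand labelled $i=n+1-k$ from the first block to the right, across strands labelled $n,n-1,\dots,1$. Crossings of distinct labels carry the variables along with their strands. If $i<n$, only two crossings do more than this. The crossing with $i+1$ multiplies by $x'-x$, where $x$ belongs to the moving strand and $x'$ to the strand labelled $i+1$. The next crossing, with $i$, applies $-\partial$ in the variables of the two strands labelled $i$, of which $x$ is the left one. Since $-\partial((x'-x)f)=f$, these two effects cancel. If $i=n$, the first crossing applies $-\partial$ in the variables of the two strands labelled $n$, and the others only move variables. So $\omega_1$ induces $-\partial_1$ on $V$, proving the claim.

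The operators $z_1^{d_1}\cdots z_p^{d_p}\partial_{j_1}\cdots\partial_{j_l}$ are linearly independent. Indeed, over the field of rational functions, $\partial_{j_1}\cdots\partial_{j_l}$ is a nonzero multiple of $s_{j_1}\cdots s_{j_l}$ plus a combination of shorter permutations. Since the elements \eqref{eq:span} span $\End(\Delta_p)$, this algebra acts faithfully on $V$. The required relations are now the familiar identities $\partial_1z_1-z_2\partial_1=z_1\partial_1-\partial_1z_2=1$, $\partial_1^2=0$ and $\partial_1\partial_2\partial_1=\partial_2\partial_1\partial_2$.
\end{proof}

We define $T_{00}:E_0E_0\to E_0E_0$ to be $t_1\in\End(\Delta_2)$. It has degree $-2$. On $E_0^p$, the maps $t_j$ of Definition \ref{def:2rep} and Proposition \ref{prop:nilhecke} then agree, as both come from left multiplication by $-\omega_j$.

\subsection{Exchanging restriction and induction}
We ignore gradings in this subsection. By Proposition \ref{prop:kk}, there is a natural transformation
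\[\pi:RE\to ER,\qquad \pi(h\tau_mh')=h\otimes h'\ \text{ for }h,h'\in H_m,\qquad \pi(H'_1H_m)=0.\]
Let $\pi_{r,l}:R^rE^l\to E^lR^r$ be the result of moving each $R$ past each $E$ using $\pi$. By the interchange law, the order of the moves does not matter.

\begin{lem}\label{lem:pi}
These maps have the following properties.
\begin{enumerate}
\item Let $1\leq r\leq m+1$ and $k=m+1-r$. The map $\pi_{r,1}:H_{m+1}\to H_k\otimes_{H_{k-1}}H_m$ is surjective with kernel $H'_rH_m$. Here the target is zero if $k=0$. If $k\geq1$, then $\pi_{r,1}(h\tau_k\cdots\tau_mh')=h\otimes h'$ for $h\in H_k$ and $h'\in H_m$.
\item The map $\pi_{r,l}$ commutes with the action of $H_r$ on $R^r$ and with the action of $H_l$ on $E^l$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We evaluate on the summands in \eqref{eq:cosets}. Each application of $\pi$ removes the last factor of $\tau_j\cdots\tau_m$, or gives zero if no factor is left. Therefore
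\[\pi_{r,1}(g_{(j)}\tau_j\cdots\tau_mh')=\begin{cases}g_{(j)}\tau_j\cdots\tau_{k-1}\otimes h'&\text{if }j\leq k,\\0&\text{if }j>k.\end{cases}\]
By \eqref{eq:cosets} for $H_k$, the summands with $j\leq k$ together map isomorphically onto the target. By \eqref{eq:cosets} for $H'_r$, the other summands add up to $H'_rH_m$. The last assertion follows from the case $j=k$, since $\pi_{r,1}$ is a bimodule map.

(2) Reading the bimodules backwards through the anti-involution exchanges $E$ with $R$ and fixes $\pi$. So it is enough to treat the action of $H_r$. This algebra is generated by copies of $H_1$, each acting on one factor $R$, and by crossings, each acting on two adjacent factors. By the interchange law, we need only consider $\eta=g\in H_1$ with $(r,l)=(1,1)$, and $\eta=\tau_1$ with $(r,l)=(2,1)$.

Left multiplication by $\eta\in H'_r$ preserves the kernel $H'_rH_m$. By (1), it remains to check the claim on the single element $\sigma=\tau_k\cdots\tau_m$. That is, we need $\eta\sigma-\sigma\eta^-\in H'_rH_m$, where $\eta^-\in H_m$ is $\eta$ moved one strand to the left. In the two cases, this difference is
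\[g_{(m+1)}\tau_m-\tau_mg_{(m)}\qquad\text{or}\qquad\tau_m\tau_{m-1}\tau_m-\tau_{m-1}\tau_m\tau_{m-1}.\]
By the defining relations, each is a sum of polynomials times idempotents, and so lies in $H'_1H_m$.
\end{proof}

\subsection{Defining the mixed crossings}
We now construct $T_{0i}$ and $T_{i0}$. By Lemma \ref{lem:pi}(2), we may form
\[\Delta\otimes_{H_n}\pi_{n,1}:E_0E\to EE_0,\]
and this map commutes with the action of $H_1$ on $E$. It is therefore a direct sum of maps
\[T_{0i}:E_0E_i\to E_iE_0,\qquad i\in I.\]

\begin{lem}\label{lem:kernel}
The map $T_{0i}$ is surjective and has degree $-C_{0i}$. It is an isomorphism for $i\neq1$, and $y_2-y_1$ vanishes on the kernel of $T_{01}$.
\end{lem}
\begin{proof}
We use Lemma \ref{lem:pi}(1) and right exactness of the tensor product. They show that $\Delta\otimes\pi_{n,1}$ is surjective and that its kernel in $M_{m+1}$ is spanned by the elements $z^d\otimes h$ with $h\in H_m$. An element $g\in H_1$, acting on $E$, sends $z^d\otimes h$ to
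\[z^d\otimes hg_{(m+1)}=z^d\otimes g_{(m+1)}h=z^dg_{(n)}\otimes h.\]
The last letter of $\bb$ is $1$, and $x_n$ acts on $\Delta$ as $z$. So the kernel lies in the summand $E_0E_1$, and $y_2=y_1$ on it.

For the degree, put $k=m+1-n$. For $h\in H_k1_{*i}$ and $h'\in H_m$, we have
\begin{equation}\label{eq:T0i}
T_{0i}[h\tau_k\cdots\tau_mh']=h\otimes[h'].
\end{equation}
In this expression, $\tau_k\cdots\tau_m$ crosses a strand labelled $i$ with one strand of each label in $I$. Removing it raises the degree by $\sum_{j\in I}C_{ij}=-C_{0i}$.
\end{proof}

Since $C_{01}<0$, the endomorphism $Q_{0i}(y_1,y_2)=(y_2-y_1)^{-C_{0i}}$ of $E_0E_i$ vanishes on $\ker T_{0i}$ for every $i\in I$. It thus factors uniquely through $T_{0i}$.

\begin{defn}\label{def:Ti0}
Let $T_{i0}:E_iE_0\to E_0E_i$ be the bimodule map such that $T_{i0}\circ T_{0i}=Q_{0i}(y_1,y_2)$. Its degree is $-2C_{0i}+C_{0i}=-C_{0i}$.
\end{defn}

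\begin{rem}\label{rem:compare}
We check that these are the data of \cite[\S3.3, \S3.5 and \S4.1]{Q1}. There, the submodule in \eqref{eq:pres} is given by the generators $1_{\bb}\tau_k\cdots\tau_{n-1}$. These generate the same submodule, because the crossings after $\tau_k$ involve distinct nonadjacent labels and are invertible. So $M_m$ is the sum of the bimodules $M_\alpha$ of \cite{Q1}, and $X_0$ and $T_{00}$ are the same left multiplications. The map $T_{0i}$ of \cite{Q1} satisfies \eqref{eq:T0i} and kills the classes of elements of $H'_1H_m$, so it agrees with ours.

Finally, \eqref{eq:T0i} gives $T_{i0}(h\otimes[h'])=(y_2-y_1)^{-C_{0i}}[h\tau_k\cdots\tau_mh']$. The only crossing of equal labels in $\tau_k\cdots\tau_m$ is $\tau_j$ with $j=m+1-i$. Now $y_2$ is right multiplication by $x_{m+1}$, and $y_1$ is left multiplication by $x_{j+1}$. Sliding both dots to this crossing shows that $y_2-y_1$ replaces $\tau_j$ by its commutator with $x_{j+1}$. Hence $T_{i0}(h\otimes[h'])=[h\tau_k\cdots\bar\tau_j\cdots\tau_mh']$, where
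\[\bar\tau_j=\begin{cases}
\tau_j&\text{if }1<i<n,\\
(x_j-x_{j+1})\tau_j+1&\text{if }n\geq2\text{ and }i\in\{1,n\},\\
(x_j-x_{j+1})\bigl((x_j-x_{j+1})\tau_j+1\bigr)&\text{if }n=1.
\end{cases}\]
These are the formulas that define $T_{i0}$ in \cite{Q1}.
\end{rem}

All of the data are now in place.

\begin{thm}\label{thm:main}
For every $n\geq1$, adjoining $E_0$, $X_0$, $T_{00}$, $T_{0i}$ and $T_{i0}$ for $i\in I$ to the right-multiplication 2-representation of $U_q^+(\mathfrak{sl}_{n+1})$ gives a 2-representation of $U_q^+(\hat{\mathfrak{sl}}_{n+1})$ on $\He$.
\end{thm}

\subsection{Verifying the relations}
The following identity compares the braid relations for different orders of the same three labels.

\begin{lem}\label{lem:transport}
Suppose that functors $E_a$ and natural transformations $X_a$, $T_{ab}$ satisfy \eqref{K1} and \eqref{K2} for all pairs of labels. Let $D_{abc}$ be the left side of \eqref{K3} minus the right side. Then
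\[D_{bac}\,t_1=-t_2\,D_{abc}\ \text{ if }a\neq b,\qquad D_{acb}\,t_2=-t_1\,D_{abc}\ \text{ if }b\neq c.\]
\end{lem}
\begin{proof}
For a polynomial $f$ in the $y_k$, relation \eqref{K1} shows that $t_kf-(s_kf)t_k$ is $\partial_kf$ if $t_k$ crosses equal labels, and is zero otherwise. Let $B=t_1t_2t_1-t_2t_1t_2$. On $E_aE_bE_c$, we compute
\begin{align*}
Bt_1+t_2B&=t_1t_2t_1^2-t_2^2t_1t_2\\
&=t_1t_2\,Q_{ab}(y_1,y_2)-Q_{ab}(y_2,y_3)\,t_1t_2\\
&=\delta_{bc}\,t_1\,\frac{Q_{ab}(y_1,y_2)-Q_{ab}(y_1,y_3)}{y_2-y_3}+\delta_{ac}\,\frac{Q_{ab}(y_1,y_3)-Q_{ab}(y_2,y_3)}{y_1-y_2}\,t_2.
\end{align*}
If $a\neq b$, then any crossing that survives in the last line has distinct labels. Moving the polynomials across gives $\delta_{bc}\overline{Q}_{ba}t_1+\delta_{ac}t_2\overline{Q}_{ab}$, which proves the first identity. The second follows by reversing the order of the factors and negating every crossing, since this operation preserves \eqref{K1}, \eqref{K2} and each side of \eqref{K3}.
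\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:main})]
The functors preserve $\He$ by Lemma \ref{lem:preserve}, and we have checked the degrees of the natural transformations. The relations with all labels in $I$ hold by Example \ref{ex:right}. Those with all labels $0$ hold by Proposition \ref{prop:nilhecke}. For the mixed relations, let $i,j\in I$.
\begin{enumerate}
\item \emph{Relations on $E_0E_i$.} The map $\Delta\otimes\pi_{n,1}$ commutes with $z$ and with the action of $H_1$ on $E$. This is \eqref{K1}. Relation \eqref{K2} is Definition \ref{def:Ti0}.

\item \emph{Relations on $E_iE_0$.} For $f\in\kf[y_1,y_2]$, step (1) gives
\[T_{i0}\,f\,T_{0i}=Q_{0i}(y_1,y_2)\,(s_1f)=(s_1f)\,T_{i0}T_{0i},\qquad T_{0i}T_{i0}T_{0i}=T_{0i}\,Q_{0i}(y_1,y_2)=Q_{i0}(y_1,y_2)\,T_{0i}.\]
Cancelling the surjection $T_{0i}$ on the right gives \eqref{K1} and \eqref{K2}.

\item \emph{Braid relations on $E_0E_iE_j$ and $E_0E_0E_i$.} The map $t_2t_1:E_0E^2\to E^2E_0$ is $\Delta\otimes_{H_n}\pi_{n,2}$. By Lemma \ref{lem:pi}(2), it commutes with the action of $\tau_1\in H_2$ on $E^2$. This says that $t_1(t_2t_1)=(t_2t_1)t_2$, so $D_{0ij}=0$. Similarly, $\pi_{2n,1}$ is $H_{2n}$-linear, and $t_1t_2:E_0^2E\to EE_0^2$ is $\Delta_2\otimes_{H_{2n}}\pi_{2n,1}$. It commutes with $T_{00}$, which acts on the tensor factor $\Delta_2$. This says that $(t_1t_2)t_1=t_2(t_1t_2)$, so $D_{00i}=0$.

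\item \emph{The other braid relations.} We now know \eqref{K1} and \eqref{K2} for all labels, so Lemma \ref{lem:transport} gives
\[D_{i0j}\,t_1=-t_2D_{0ij},\qquad D_{ij0}\,t_2=-t_1D_{i0j},\qquad D_{0i0}\,t_2=-t_1D_{00i},\qquad D_{i00}\,t_1=-t_2D_{0i0}.\]
In each equation, the crossing on the left side is induced by $T_{0i}$ or $T_{0j}$, and so is surjective. Starting from step (3), we conclude in turn that $D_{i0j}$, $D_{ij0}$, $D_{0i0}$ and $D_{i00}$ vanish.\qedhere
\end{enumerate}
\end{proof}

\subsection{Further comments}
Our $E_0$ is the functor of \cite{Q1}, so its action on the Grothendieck group is the nested $q$-commutator computed in \cite[Lemma 3.16]{Q1}. That computation is separate from Theorem \ref{thm:main} and was not used here.

Apart from degrees, the only property of the polynomials $Q_{0i}(u,v)$ used in the proof is that $v-u$ divides $Q_{01}$. If gradings are forgotten, we may therefore take $Q_{01}=v-u$ and $Q_{0i}=1$ for $i>1$ in Definition \ref{def:Ti0}. The same functors then give an ungraded 2-representation of $U^+(\mathfrak{sl}_{n+2})$. For $n=1$, this is \cite[Lemma 4.2]{Q1}.

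\end{document}
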